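\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ldet}{\ell\!\operatorname{det}}

\title[Tree claspers and the Reidemeister-Turaev torsion]
{Tree claspers and the leading term of the non-commutative
Reidemeister-Turaev torsion}
\author{Claude}
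\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K16, 57Q10, Secondary 57K31, 57K20}
\keywords{Homology cylinder, tree clasper, Reidemeister torsion,
LMO homomorphism, Enomoto-Satoh trace}

\begin{document}

\begin{abstract}
Nozaki, Sato, and Suzuki expressed the leading term of a non-commutative
Reidemeister-Turaev torsion of homology cylinders through the Enomoto-Satoh trace
and the $1$-loop part of the LMO homomorphism.
We give a short proof of their theorem.
Both of its identities are read off from one surgery formula for tree claspers,
which comes from a Mayer-Vietoris sequence and the Brunnian property of a tree clasper.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%
\section{Introduction}\label{sec:intro}

The Le-Murakami-Ohtsuki invariant \cite{LMO98} and its functorial extension by
Cheptea, Habiro, and Massuyeau \cite{CHM08} take values in spaces of Jacobi diagrams,
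and one expects the terms with few loops to have a classical meaning.
The model is the Kontsevich invariant of a knot,
whose $1$-loop part is equivalent to the Alexander polynomial \cite{BaGa96}.

Fix a compact connected oriented surface $\Sigma$ of genus $g$ whose boundary is a circle.
Put $\pi=\pi_1\Sigma$, $H_\Z=H_1(\Sigma;\Z)$, and $H=H_\Z\otimes\Q$,
and let $\widehat{\Q\pi}$ be the completion of $\Q\pi$ at the augmentation ideal $I$.
On the monoid $\IC$ of homology cylinders over $\Sigma$,
the LMO functor gives the LMO homomorphism $Z$ \cite{HaMa09,HaMa12},
whose tree part is equivalent to the total Johnson map \cite{Mas12}.
Nozaki, Sato, and Suzuki \cite{NSS23} lifted the Reidemeister-Turaev torsion of
Massuyeau and Meilhan \cite{MaMe13} to an invariant
\[
\tilde{\alpha}\colon \IC\to K_1(\widehat{\Q\pi}),
\]
and proved that its leading term splits into the $1$-loop part of $Z$
and the Enomoto-Satoh trace \cite{EnSa14}.
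Their theorem has been applied by Faes, Massuyeau, and Sato \cite{FMS26}
to congruences between the torsion and the Johnson homomorphisms.

In this paper, we reprove that theorem by computing the torsion on tree claspers.
The original proof, which is the only one we know of,
determines $K_1(\widehat{\Q\pi})$ and establishes a finite-type property of $\tilde{\alpha}$
in order to define the leading term.
It then compares a homology cylinder with its mirror image.
The difference of the two torsions is treated with the Magnus representation
and a theorem of Conant \cite{Con15}.
Their sum is treated with Fox calculus for looped claspers
and a comparison of two conventions for clasper surgery.
We need none of these steps.
Trees already span the graded quotients of the $Y$-filtration over $\Q$,
and the torsion of a tree can be found without presenting any fundamental group.
The reason is that a tree of degree $d$ has $d+2$ leaves,
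and that the surgery becomes trivial when any one of them is capped off.
So the neighborhood of the clasper has no torsion of its own in degrees at most $d+1$,
and only a gluing term is left.

Several ideas in the argument have antecedents.
The gluing formula \eqref{eq:MV} is a non-commutative analogue of the factorizations
of the Alexander polynomial of a closed string link due to
Levine \cite{Lev99} and to Kirk, Livingston, and Wang \cite[Section~6]{KLW01}.
Deleting strands one at a time, as we delete variables in Lemma~\ref{lem:brunnian},
is a standard device for Brunnian braids and links; see \cite{Stan99,Hab07}.
The relation between tree claspers and iterated commutators goes back to
Habiro \cite{Hab00} and to Garoufalidis and Levine \cite{GaLe05}.
The closest results to our surgery formula are those for \emph{looped} claspers in
\cite[Lemma~3.15]{MaMe13} and \cite[Section~6]{NSS23}.
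Those formulas hold in all degrees, whereas ours concerns the leading term.
We neither use nor reprove them, and the same goes for \cite[Theorems~1.1 and~1.2]{NSS23}.

Section~\ref{sec:pre} fixes conventions and states the results that we quote.
It also defines the linking number $\lk$ in a homology cylinder and the homomorphism
\[
\ldet_d\colon
\Ker\bigl(K_1(\Q\pi/I^{d+1})\to K_1(\Q\pi/I^{d})\bigr)\to (H^{\otimes d})_{\Z_d},
\]
whose target is the quotient of $H^{\otimes d}$ by cyclic permutations.
Section~\ref{sec:surgery} proves the surgery formula.
To state it, let $J$ be a tree Jacobi diagram of degree $d$,
that is, with $d$ trivalent vertices, and number its $n=d+2$ legs.
Taking the $i$th leg as the root and writing a variable $X_k$ on each other leg $k$,
we obtain a Lie monomial $c_i\in\Q\langle X_1,\dots,X_n\rangle$.
We sort its words by their first letter:
\begin{equation}\label{eq:w}
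c_i=\sum_{j\ne i}X_j\,w_{ij}.
\end{equation}
Each $w_{ij}$ is homogeneous of degree $d$,
so substituting $x=(x_1,\dots,x_n)\in H^n$ gives $w_{ij}(x)\in H^{\otimes d}$.

\begin{theorem}\label{thm:surgery}
Let $d\ge2$, and let $G$ be a tree clasper of degree $d$ and shape $J$ in $M\in\IC$,
with leaves $K_1,\dots,K_n$ representing $x_1,\dots,x_n\in H_\Z$.
Then $\tilde{\alpha}(M_G)\tilde{\alpha}(M)^{-1}$ is trivial in $K_1(\Q\pi/I^d)$, and
\[
\ldet_d\bigl(\tilde{\alpha}(M_G)\tilde{\alpha}(M)^{-1}\bigr)
=\sum_{i\ne j}\lk(K_j,K_i)\,w_{ij}(x)\in (H^{\otimes d})_{\Z_d}.
\]
\end{theorem}

Section~\ref{sec:main} deduces the theorem of Nozaki, Sato, and Suzuki,
for which we keep their notation.
Let $\{Y_d\IC\}_{d\ge1}$ be the $Y$-filtration.
The Johnson homomorphism $\tau_d$ maps $Y_d\IC/Y_{d+1}$ to
$\Hom(H,H^{\otimes(d+1)})\cong H\otimes H^{\otimes(d+1)}$,
where $x\in H$ is identified with the intersection form $y\mapsto x\cdot y$.
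The Enomoto-Satoh trace is
\[
\Tr_d(y\otimes y_0\otimes\dots\otimes y_d)
=(y\cdot y_0)\,y_1\otimes\dots\otimes y_d\in (H^{\otimes d})_{\Z_d}.
\]
Write $\A^c_{d,1}(H)$ for the space of connected $H$-colored $1$-loop Jacobi diagrams of degree $d$,
and $Z_{d,1}\colon Y_d\IC/Y_{d+1}\to\A^c_{d,1}(H)$ for the corresponding part of $Z$.
Let $O(y_1,\dots,y_d)$ be the planar circle with $d$ outward legs
colored by $y_1,\dots,y_d$ in clockwise order.
On $(H^{\otimes d})_{\Z_d}$, we set
\begin{gather*}
\rr(y_1\otimes\dots\otimes y_d)=(-1)^d\,y_d\otimes\dots\otimes y_1,
\qquad p_-=\tfrac12(\id-\rr),\\
p_+(y_1\otimes\dots\otimes y_d)=O(y_1,\dots,y_d),
\end{gather*}
and we denote the image of $p_-$ by $(H^{\otimes d})_{\Z_d}^-$.

\begin{theorem}[{\cite[Theorem~1.3]{NSS23}}]\label{thm:main}
For every $d\ge1$, the formula $\tilde{\alpha}_d=\ldet_d\circ\,\tilde{\alpha}$
defines a homomorphism on $Y_d\IC/Y_{d+1}$, and the following diagram is commutative:
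\[
\xymatrix@C=3.5em{
&Y_d\IC/Y_{d+1}\ar[d]^-{\tilde{\alpha}_d}
\ar[ld]_-{-\frac{1}{2}\Tr_d\circ \tau_d}\ar[rd]^-{-2Z_{d,1}}&\\
(H^{\otimes d})_{\Z_d}^-&(H^{\otimes d})_{\Z_d}\ar[l]^-{p_-}\ar[r]_-{p_+}& \A_{d,1}^c(H).
}
\]
\end{theorem}

On a tree, all three maps out of $Y_d\IC/Y_{d+1}$ turn out to be given by the single element
$\sum_{i<j}(x_i\cdot x_j)w_{ij}(x)$.
The case $d=1$ involves only the commutative torsion.
It is due to Massuyeau and Meilhan, and we quote it from them, as \cite{NSS23} does.

%%%%%%%%%
\section{Preliminaries}\label{sec:pre}

This section collects standard material on torsions, homology cylinders, and claspers.
The conventions are those of \cite{NSS23}.

\subsection{The torsion of a pair}\label{subsec:torsion}
Let $\Lambda$ be the completed rational group ring of a free group of finite rank,
or its quotient by a power of the augmentation ideal.
In any such ring, the augmentation ideal is called $I$.
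Let $Y$ be a finite connected CW-complex with basepoint $*$,
let $Y'\ni *$ be a subcomplex,
and let $\rho\colon\pi_1Y\to 1+I\subset\Lambda^\times$ be a homomorphism.
The twisted chain complex $C_*(Y,Y';\Lambda)$ consists of right $\Lambda$-modules,
a loop acting on the universal cover by the inverse of its deck transformation.
Thus the lift of a based loop $u$ starting at the basepoint defines
a class $[u]\in H_1(Y,*;\Lambda)$, and the connecting homomorphism is given by
\begin{equation}\label{eq:connecting}
\partial[u]=\rho(u)^{-1}-1\in H_0(*;\Lambda)=\Lambda.
\end{equation}

If $H_*(Y,Y';\Z)=0$, then $C_*(Y,Y';\Lambda)$ is acyclic.
Indeed, if $h$ lifts a contraction of the reduction modulo $I$,
then the null-homotopic chain map $\partial h+h\partial$ is the identity modulo $I$,
and so it is invertible.
We then have the torsion
\[
\tor(Y,Y')\in K_1(\Lambda)/{\pm\rho(\pi_1Y)},
\]
whose indeterminacy factors through $H_1(Y;\Z)$.
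It is normalized so that a based acyclic complex concentrated in degrees $2$ and $1$
has the class of its boundary matrix as torsion.
The torsion is natural in $\Lambda$, and invariant under subdivisions and collapses.
It is also multiplicative: for a short exact sequence of compatibly based complexes
with based free homology, the torsion of the middle term is the product of
those of the other two and that of the homology sequence \cite[Theorem~3.2]{Mil66}.

Suppose that $B\subset Y$ is a wedge of circles with $H_*(Y,B;\Z)=0$.
By Stallings' theorem \cite{Sta65}, the map $\pi_1B\to\pi_1Y$ is an isomorphism
on all lower central quotients.
Since $1+I$ is an inverse limit of nilpotent groups, it follows that
\begin{equation}\label{eq:stallings}
\text{every homomorphism $\pi_1B\to 1+I$ extends uniquely to $\pi_1Y$.}
\end{equation}

\subsection{The torsion of a homology cylinder}\label{subsec:cylinder}
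For $M\in\IC$, let $i_\pm\colon\Sigma\to\partial M$ be the top and bottom markings.
We take the basepoint on the boundary of $\partial_-M=i_-(\Sigma)$,
and join it to the top by the vertical segment in $\partial M$.
The surface $\partial_-M$ collapses onto a wedge $\Gamma$ of $2g$ circles,
and we identify $\pi_1\Gamma$ with $\pi$.
By \eqref{eq:stallings}, the inclusion of $\pi$ extends to
$\rho_M\colon\pi_1M\to 1+I\subset\widehat{\Q\pi}$.
For $M\in Y_d\IC$ and $\gamma\in\pi$, the Johnson homomorphism is determined by
\begin{equation}\label{eq:johnson}
\rho_M\bigl(i_+(\gamma)\,i_-(\gamma)^{-1}\bigr)\equiv 1+\tau_d(M)([\gamma])
\pmod{I^{d+2}},
\end{equation}
where $I^k/I^{k+1}$ is identified with $H^{\otimes k}$.

The invariant $\tilde{\alpha}(M)$ is the representative of
$\tor(M,\Gamma)\in K_1(\widehat{\Q\pi})/{\pm\pi}$
which has augmentation $1$ and corresponds to the preferred Euler structure of
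\cite[Definition~3.8]{MaMe13}.
The ring $\Q\pi/I^2=\Q\oplus H$ is commutative,
so the reduction of $\tilde{\alpha}$ modulo $I^2$ is that of the commutative torsion of \cite{MaMe13}.
We use the preferred Euler structure only through the value of this reduction,
which reads as follows in the present conventions.

\begin{proposition}[{\cite[Lemma~3.12]{MaMe13}}]\label{prop:MM}
For $M\in\IC$, the image of $\tilde{\alpha}(M)$ in
$K_1(\Q\pi/I^2)=(\Q\oplus H)^\times$ is $1-\frac12\Tr_1(\tau_1(M))$.
\end{proposition}

\begin{remark}\label{rem:normalize}
For $k\ge2$, two elements of $K_1(\Q\pi/I^k)$ are equal
if they agree modulo $\pm\pi$ and have the same image in $K_1(\Q\pi/I^2)$.
Their ratio is then some $\pm\gamma$ equal to $1$ in $\Q\oplus H$,
so the sign is $+$ and $\gamma$ lies in $[\pi,\pi]$.
\end{remark}

Since elementary matrices lift, every element in the kernel of
$K_1(\Q\pi/I^{d+1})\to K_1(\Q\pi/I^d)$ is the class of a matrix $1+U$,
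where $U$ has entries in $I^d/I^{d+1}$.
The map $\ldet_d$ of \cite{NSS23}, which is the leading term of the log-determinant of
\cite{Kri02,MaSa20}, is given by
\[
\ldet_d(1+U)=\tr U\in (H^{\otimes d})_{\Z_d}.
\]
To check that this is a well-defined homomorphism,
identify $\Q\pi/I^{d+1}$ with the truncated tensor algebra on $H$ by a Magnus expansion,
and let $\delta$ be the derivation which multiplies degree $k$ by $k$.
Modulo commutators, $P\mapsto\tr(P^{-1}\delta P)$ takes products of invertible matrices to sums.
Hence it is defined on $K_1$, and it sends $1+U$ to $d\tr U$.

Finally, let $c$ and $K$ be disjoint oriented closed curves in $M$, with $K$ in the interior.
As $H_*(M,\partial_-M;\Z)=0$, the curve $c$ bounds a $2$-chain modulo $\partial_-M$,
whose intersection number with $K$ is a well-defined integer $\lk(c,K)$.
In $\Sigma\times[-1,1]$, one may use the annulus swept out by dropping $c$ to the bottom.
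For curves in disjoint horizontal slices, this gives
\begin{equation}\label{eq:lk}
\lk(c,K)=
\begin{cases}
[c]\cdot[K]&\text{if $c$ is above $K$,}\\
0&\text{if $c$ is below $K$.}
\end{cases}
\end{equation}

\subsection{Claspers and the LMO homomorphism}\label{subsec:clasper}
Diagrams in the plane have counterclockwise vertex orientations.
When a tree is drawn with its root at the bottom,
a vertex with left branch $u$ and right branch $v$ is read as $[u,v]=uv-vu$.
This is the convention for $c_i$ in \eqref{eq:w}.

A tree clasper is an orientable surface.
We always orient it, which orients its leaves
and makes it the thickening of a tree Jacobi diagram, called its shape.
We use three basic facts on claspers; see \cite{Hab00} and \cite[Section~5]{HaMa12}.
\begin{enumerate}
\item[(C1)] The $Y_d$-equivalence is generated by surgeries along tree claspers of degree $d$.
(A graph clasper is cut into a tree by Move~2 of \cite{Hab00}.)
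\item[(C2)] Surgery along $G$ replaces a regular neighborhood $N$ by a manifold $N_G$
with the same boundary, and there is an isomorphism $H_*(N;\Z)\cong H_*(N_G;\Z)$
compatible with the inclusions of the boundary.
\item[(C3)] If a leaf of a tree clasper bounds a disk which induces its framing
and whose interior misses the clasper, then the surgery does not change the ambient manifold,
up to a homeomorphism fixing the boundary \cite[Proposition~3.3]{Hab00}.
\end{enumerate}

Let $\A^{<,c}_d(H)$ be the $\Q$-vector space of connected Jacobi diagrams of degree $d$
whose legs are $H$-colored and totally ordered,
modulo the AS, IHX, multilinear, and STU-like relations.
The last of these concerns two consecutive legs colored by $a$ and $b$:
the diagram with $a<b$ minus the diagram with $b<a$ is
$a\cdot b$ times the diagram in which the two legs are glued.
For a diagram $J$ colored by $H_\Z$,
the homology cylinder $\psi(J)$ is obtained by surgery along a clasper of shape $J$ in $\Sigma\times[-1,1]$,
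whose leaves represent the colors and lie in disjoint horizontal slices
of heights increasing with the order.
The following statements are well known, and none of them involves a torsion.

\begin{theorem}\label{thm:known}
The map $\psi$ induces an isomorphism
$\A^{<,c}_d(H)\to(Y_d\IC/Y_{d+1})\otimes\Q$.
If $J$ is a tree with legs $1<\dots<n$ colored by $x_1,\dots,x_n\in H_\Z$, then
\begin{align}
Z_{d,1}(\psi(J))&=\frac12\sum_{i<j}(x_i\cdot x_j)\,J_{ij},\label{eq:Z}\\
\tau_d(\psi(J))&=\sum_{i=1}^n x_i\otimes c_i(x),\label{eq:tau}
\end{align}
where $J_{ij}$ is obtained by gluing the legs $i$ and $j$ and forgetting the order.
\end{theorem}

The isomorphism is \cite[Theorem~1.2]{HaMa09}.
By \cite[Theorem~6.7]{HaMa12}, the degree $d$ part of $Z\circ\psi$ is the inverse of the
symmetrization map $\chi$, which is written out in \cite[Proposition~3.1]{HaMa09}.
Its $1$-loop term is \eqref{eq:Z}, and its tree term is $J$ itself.
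The latter gives \eqref{eq:tau}, because the leading tree term of $Z$ is the Johnson homomorphism;
see \cite[Section~4.3]{HaMa12} and \cite[Theorem~8.19]{CHM08}.

%%%%%%%%%
\section{A surgery formula for tree claspers}\label{sec:surgery}

This section contains the proof of Theorem~\ref{thm:surgery}.
Throughout, $G$ is a tree clasper of degree $d$ and shape $J$, with leaves $K_1,\dots,K_n$,
where $n=d+2$.
We look first inside a neighborhood of $G$, then outside it, and finally glue the two parts.

\subsection{The neighborhood of a tree clasper}
The neighborhood $N=G\times[-1,1]$ is a handlebody of genus $n$.
Take a standard system of loops $m_1,b_1,\dots,m_n,b_n$ on $\partial N$
meeting only at the basepoint.
Here $b_i$ is the longitude of $K_i$ given by its framing,
and $m_i$ is the meridian with $\lk(m_i,K_i)=1$.
Put $A=\bigvee_i m_i$, $B=\bigvee_i b_i$, and $F=\pi_1B$.
We have
\[
\widehat{\Q F}=\Q\langle\!\langle X_1,\dots,X_n\rangle\!\rangle,
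\qquad X_i=1-b_i^{-1}.
\]
Since $N$ collapses onto $B$, it follows from (C2) that $H_*(N_G,B;\Z)=0$.
So the inclusion of $F$ extends to $\rho_G\colon\pi_1N_G\to\widehat{\Q F}^\times$,
and $\tor(N_G,B)\in K_1(\widehat{\Q F})/{\pm F}$ is defined.
These objects depend on the shape $J$, but not on the embedding of $G$.

\begin{lemma}\label{lem:brunnian}
The following hold.
\begin{enumerate}
\item $\rho_G(m_i)\equiv1\pmod{I^{d+1}}$ for every $i$.
\item $\tor(N_G,B)$ is represented by a matrix congruent to $1$ modulo $I^{d+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_k$ be the endomorphism of $\widehat{\Q F}$ which sets $X_k=0$, that is, $b_k=1$.
The $e_k$ are commuting idempotents, and they act on $K_1(\widehat{\Q F})/{\pm F}$.
A series killed by $r$ of them lies in $I^r$,
since each of its monomials contains the $r$ corresponding variables.

Attach a $2$-handle $h$ along a parallel of $b_k$
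which avoids the loops $m_i$ and $b_i$ for $i\ne k$.
The leaf $K_k$ bounds a disk in $N\cup h$,
so (C3) gives a homeomorphism $N_G\cup h\cong N\cup h$ fixing the boundary.
Moreover, $e_k\circ\rho_G$ factors through $\pi_1(N_G\cup h)$.
For $i\ne k$, the loop $m_i$ bounds a disk in $N\cup h$, and hence $e_k(\rho_G(m_i))=1$.
This proves (1).

Let $B_k=\bigvee_{i\ne k}b_i$.
Attaching a $2$-cell along $b_k$ to both $N_G$ and $B$ leaves the relative chain complex unchanged,
and $B$ together with this cell collapses onto $B_k$.
Therefore
\[
e_k\bigl(\tor(N_G,B)\bigr)=\tor(N_G\cup h,B_k)=\tor(N\cup h,B_k)=1,
\]
the last equality because $N\cup h$ collapses onto $B_k$.
Now let $P_0$ be a matrix representing $\tor(N_G,B)$, and define
\[
P_k=P_{k-1}\,e_k(P_{k-1})^{-1}\qquad(1\le k\le n).
\]
By induction, $P_k$ represents $\tor(N_G,B)$, and $e_j(P_k)=1$ for all $j\le k$.
Thus $P_n\equiv1\pmod{I^n}$, which proves (2).
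\end{proof}

\subsection{The exterior of a tree clasper}
Suppose that $G$ lies in $M\in\IC$, and let $x_i\in H_\Z$ be the class of $K_i$.
Stretch $N$ along an arc until it meets $\partial M$ in a small disk of $\partial_-M$
which touches $\Gamma$ only at the basepoint.
Let $E$ be the closure of $M\setminus N$.
Then $S=E\cap N$ is a surface of genus $n$ with one boundary component, and
\[
M=E\cup_S N,\qquad M_G=E\cup_S N_G.
\]
We may assume that $A\vee B$ lies in $S$ and is based at $*$,
so that $S$ collapses onto $A\vee B$.

Up to homotopy, $M$ is obtained from $E$ by attaching disks along the $m_i$.
Hence $\pi_1M$ is the quotient of $\pi_1E$ by the normal closure of the $m_i$,
and $H_*(E,\Gamma\vee A;\Z)=0$.
In particular, $H_1(E,\Gamma;\Z)$ is free on the classes $[m_i]$.
Since $\lk(m_j,K_i)=\delta_{ij}$, every loop $u$ in $E$ satisfies
\begin{equation}\label{eq:H1E}
[u]=\sum_i\lk(u,K_i)\,[m_i]\in H_1(E,\Gamma;\Z).
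\end{equation}
Define $\phi\colon\widehat{\Q F}\to\widehat{\Q\pi}$ by $\phi(b_i)=\rho_{M_G}(b_i)$.
By the uniqueness in \eqref{eq:stallings},
we have $\rho_{M_G}=\phi\circ\rho_G$ on $\pi_1N_G$.

\begin{lemma}\label{lem:meridian}
The following hold.
\begin{enumerate}
\item The restrictions of $\rho_M$ and $\rho_{M_G}$ to $\pi_1E$ agree modulo $I^{d+1}$.
In particular, $\phi(X_i)\equiv x_i\pmod{I^2}$.
\item $\rho_G(m_i)\equiv1-c_i\pmod{I^{d+2}}$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Modulo $I^{d+1}$, the homomorphism $\rho_{M_G}$ kills the $m_i$ by Lemma~\ref{lem:brunnian}(1).
Its restriction to $\pi_1E$ therefore descends to $\pi_1M$.
The resulting map extends the inclusion of $\pi$, so it equals $\rho_M$ by \eqref{eq:stallings}.

(2) Write $\rho_G(m_i)\equiv1+\ell_i\pmod{I^{d+2}}$, with $\ell_i$ homogeneous of degree $d+1$.
As $\ell_i$ does not depend on the embedding,
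we may take $M=\Sigma\times[-1,1]$ with $g$ large,
and $M_G=\psi(J)$ with linearly independent colors $x_1,\dots,x_n$.
For $\gamma\in\pi$, the loop $u=i_+(\gamma)\,i_-(\gamma)^{-1}$ is null-homotopic in $M$.
In $\pi_1E$, it is thus a product of conjugates of the $m_i^{\pm1}$,
and the exponent sum of $m_i$ is $[\gamma]\cdot x_i$ by \eqref{eq:H1E} and \eqref{eq:lk}.
Modulo $I^{d+2}$, the elements $\rho_{M_G}(m_i)=1+\ell_i(x)$ are central, so
\[
\rho_{M_G}(u)\equiv1+\sum_i([\gamma]\cdot x_i)\,\ell_i(x).
\]
By \eqref{eq:johnson}, this says that $\tau_d(\psi(J))=-\sum_i x_i\otimes\ell_i(x)$.
Comparing with \eqref{eq:tau} and using the independence of the $x_i$, we get $\ell_i=-c_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:surgery}}
We take coefficients in $\Lambda=\Q\pi/I^{d+1}$ through $\rho_{M_G}$,
and torsions in $K_1(\Lambda)/{\pm\pi}$.
The pairs $(S,A\vee B)$, $(E,\Gamma\vee A)$, and $(N_G,B)$ are acyclic.
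Hence the homology modules of
\[
(S,*),\qquad (E,\Gamma),\qquad (N_G,*)
\]
are concentrated in degree $1$, where they are free with bases
$\{[m_i],[b_j]\}$, $\{[m_i]\}$, and $\{[b_j]\}$, respectively.
With these homology bases, the three torsions are
$1$, $\tor(E,\Gamma\vee A)$, and $\tor(N_G,B)$.
Define $n\times n$ matrices $L$ and $D$ over $\Lambda$ by
\[
[b_j]=\sum_i[m_i]L_{ij}\in H_1(E,\Gamma;\Lambda),\qquad
[m_i]=\sum_j[b_j]D_{ji}\in H_1(N_G,*;\Lambda).
\]
In the Mayer-Vietoris sequence
\[
0\to C_*(S,*)\to C_*(E,\Gamma)\oplus C_*(N_G,*)\to C_*(M_G,\Gamma)\to0,
\]
the last complex is acyclic.
So the homology sequence is a single isomorphism.
Up to the signs of some rows, its matrix is
$\left(\begin{smallmatrix}1&L\\D&1\end{smallmatrix}\right)$,
which has the same class in $K_1(\Lambda)$ as $1-LD$.
Multiplicativity gives
\begin{equation}\label{eq:MV}
\tor(M_G,\Gamma)=\tor(E,\Gamma\vee A)\cdot\tor(N_G,B)\cdot[1-LD].
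\end{equation}
The last factor has exponent $+1$ because $H_1(S,*;\Lambda)$ sits in degree $2$
of the mapping cone of the first map.

The same formula applies to $M=E\cup_SN$, where $D=0$ and $\tor(N,B)=1$.
The coefficients on $E$ are unchanged by Lemma~\ref{lem:meridian}(1),
so $\tor(M,\Gamma)=\tor(E,\Gamma\vee A)$.
Also, $\tor(N_G,B)$ is trivial over $\Lambda$ by Lemma~\ref{lem:brunnian}(2).
We obtain
\begin{equation}\label{eq:ratio}
\tilde{\alpha}(M_G)=\tilde{\alpha}(M)\cdot[1-LD]\in K_1(\Lambda)/{\pm\pi}.
\end{equation}

Next, we compute $L$ and $D$.
By \eqref{eq:H1E}, we have $L_{ij}\equiv\lk(K_j,K_i)\pmod I$ for $i\ne j$.
The matrix $D$ is the image under $\phi$ of the matrix $D'$
defined in the same way over $\widehat{\Q F}$.
Applying \eqref{eq:connecting} to the equation defining $D'$ gives
\[
\rho_G(m_i)^{-1}-1=-\sum_jX_jD'_{ji}.
\]
By Lemma~\ref{lem:meridian}(2), the left-hand side is
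$c_i=\sum_{j\ne i}X_jw_{ij}$ modulo $I^{d+2}$.
Hence $D_{ii}=0$, and $D_{ji}=-w_{ij}(x)$ for $i\ne j$.
In particular, the entries of $LD$ lie in $I^d$, and
\[
\ldet_d(1-LD)=-\tr(LD)=\sum_{i\ne j}\lk(K_j,K_i)\,w_{ij}(x).
\]

It remains to remove the indeterminacy in \eqref{eq:ratio}.
Since $d\ge2$, Lemma~\ref{lem:meridian}(1) and \eqref{eq:johnson} show that
$\tau_1(M_G)=\tau_1(M)$.
By Proposition~\ref{prop:MM}, the two sides of \eqref{eq:ratio} then have
the same image in $K_1(\Q\pi/I^2)$.
They are equal in $K_1(\Lambda)$ by Remark~\ref{rem:normalize}.
\qed

%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For $d=1$, the map $p_-$ is the identity and $\A^c_{1,1}(H)=0$ by the AS relation,
so the theorem is Proposition~\ref{prop:MM}.
For $g=0$, both target spaces of the diagram vanish.
The remaining cases follow from Theorem~\ref{thm:surgery} and three short lemmas.

\begin{lemma}\label{lem:hom}
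For $d\ge2$, the map $\tilde{\alpha}_d$ is a well-defined homomorphism on $Y_d\IC/Y_{d+1}$.
\end{lemma}

\begin{proof}
By (C1) and Theorem~\ref{thm:surgery}, the reduction of $\tilde{\alpha}$ modulo $I^k$
is a $Y_k$-equivalence invariant for $k\ge2$.
The trivial cylinder has $\tilde{\alpha}=1$.
Taking $k=d$ and $k=d+1$, we see that $\tilde{\alpha}_d$ is defined on $Y_d\IC/Y_{d+1}$.

Let $M,M'\in Y_d\IC$, and let $M\circ M'$ be obtained by placing $M'$ on top of $M$.
By \eqref{eq:johnson} and \eqref{eq:stallings},
$\rho_{M\circ M'}$ restricts to $\rho_M$ and $\rho_{M'}$ modulo $I^{d+1}$.
Multiplicativity for the triple $(M\circ M',M,\partial_-M)$ gives
$\tilde{\alpha}(M\circ M')=\tilde{\alpha}(M)\tilde{\alpha}(M')$ in $K_1(\Q\pi/I^{d+1})/{\pm\pi}$.
Both sides are $1$ modulo $I^2$, so Remark~\ref{rem:normalize} removes the indeterminacy.
\end{proof}

\begin{lemma}\label{lem:span}
For $g\ge1$, the space $\A^{<,c}_d(H)$ is spanned by trees colored by $H_\Z$.
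\end{lemma}

\begin{proof}
Choose $a,b\in H_\Z$ with $a\cdot b=1$.
Given a connected diagram with a cycle, cut an edge of the cycle,
and color the two new legs by $a$ and $b$.
The STU-like relation expresses the diagram as a difference
of two connected diagrams with fewer loops.
Induction and multilinearity finish the proof.
\end{proof}

\begin{lemma}\label{lem:tree}
For a tree $J$ with legs colored by $x_1,\dots,x_n$ and for $i\ne j$, we have
\[
w_{ji}(x)=\rr(w_{ij}(x)),\qquad p_+(w_{ij}(x))=J_{ij}.
\]
\end{lemma}

\begin{proof}
Each of $c_i$, $c_j$, and $J_{ij}$ respects the AS and IHX relations among trees with numbered legs.
Using these relations, we may assume that all trivalent vertices lie on the path from $j$ to $i$,
and that the other legs point to the right when this path is drawn vertically with $j$ at the top.
Let $y_1,\dots,y_d$ be their variables from top to bottom. Then
\[
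c_i=[\cdots[[X_j,y_1],y_2],\dots,y_d],\qquad
c_j=[y_1,[y_2,\dots,[y_d,X_i]\cdots]],
\]
so $w_{ij}=y_1\cdots y_d$ and $w_{ji}=(-1)^dy_d\cdots y_1$.
Joining $i$ to $j$ by an arc on the left produces $O(y_1,\dots,y_d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d\ge2$.
By Lemma~\ref{lem:hom}, all maps in the diagram are homomorphisms to $\Q$-vector spaces.
By Theorem~\ref{thm:known} and Lemma~\ref{lem:span}, it is enough to evaluate them on $\psi(J)$,
where $J$ is a tree with legs $1<\dots<n$ colored by $x_1,\dots,x_n\in H_\Z$.
Put
\[
w=\sum_{i<j}(x_i\cdot x_j)\,w_{ij}(x)\in(H^{\otimes d})_{\Z_d}.
\]
By \eqref{eq:lk}, the number $\lk(K_j,K_i)$ is $x_j\cdot x_i$ if $i<j$, and $0$ if $i>j$.
So Theorem~\ref{thm:surgery} gives
\[
\tilde{\alpha}_d(\psi(J))=-w.
\]
On the other hand, \eqref{eq:tau}, \eqref{eq:Z}, and Lemma~\ref{lem:tree} give
\begin{align*}
\Tr_d(\tau_d(\psi(J)))&=\sum_{i\ne j}(x_i\cdot x_j)\,w_{ij}(x)=w-\rr(w)=2p_-(w),\\
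Z_{d,1}(\psi(J))&=\frac12\sum_{i<j}(x_i\cdot x_j)\,J_{ij}=\frac12\,p_+(w).
\end{align*}
Therefore $p_-\circ\tilde{\alpha}_d=-\frac12\Tr_d\circ\tau_d$
and $p_+\circ\tilde{\alpha}_d=-2Z_{d,1}$.
\end{proof}

\begin{remark}
As a check on the signs, cut $O(y_1,\dots,y_d)$ open as in Lemma~\ref{lem:span},
and apply $\tilde{\alpha}_d(\psi(J))=-w$ to the two resulting trees.
Only the terms pairing the two new legs survive in the difference, and we find
\[
\tilde{\alpha}_d(\psi(O(y_1,\dots,y_d)))
=-y_1\otimes\dots\otimes y_d-(-1)^d\,y_d\otimes\dots\otimes y_1.
\]
This agrees with the value computed by Fox calculus in \cite[Section~6]{NSS23}.
\end{remark}

\end{document}
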